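\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lotimes}{\otimes^{\mathbb{L}}}
\newcommand{\cone}{/\!\!/}
\newcommand{\Cat}{\mathrm{Cat}_\infty}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
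\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\colim}{colim}

\begin{document}

\title[A short proof of $p$-complete arc-descent]{A short proof of $p$-complete arc-descent for perfect complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ito's theorem that perfect complexes over integral perfectoid rings satisfy $p$-complete arc-hyperdescent.
We assume no earlier arc- or $v$-descent theorem. In particular, we also obtain an elementary proof of the theorem of Bhatt--Scholze and Bhatt--Mathew for perfect rings.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime number. The purpose of this paper is to give a simple proof that perfect complexes over integral perfectoid rings descend along $p$-complete arc-covers.

We begin with the case of characteristic $p$. Write $\Perf(A)$ for the $\infty$-category of perfect complexes over a commutative ring $A$. The following theorem was proved for $v$-covers in \cite[Theorem 11.2]{BS} and extended to arc-covers in \cite[Theorem 5.16]{BM}.

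\begin{thm}[Bhatt--Scholze, Bhatt--Mathew]\label{thm:BSBM}
On perfect $\F_p$-algebras, the functor $A\mapsto\Perf(A)$ satisfies arc-hyperdescent.
\end{thm}

It is the case $R=\F_p$, $\varpi=0$ of the following result \cite[Theorem 1.2]{Ito}, which is the theorem we prove here. The terminology is recalled in Section \ref{ss:perfectoid}.

\begin{thm}[Ito]\label{thm:main}
Let $R$ be a perfectoid ring which is $\varpi$-complete for an element $\varpi$ with $p\in(\varpi^p)$. On the category of $\varpi$-complete perfectoid $R$-algebras, each of the functors
\[
A\mapsto\Perf(A^\flat),\qquad A\mapsto\Perf(W(A^\flat)),\qquad A\mapsto\Perf(A)
\]
satisfies $\varpi$-complete arc-hyperdescent.
\end{thm}

The proof of Theorem \ref{thm:BSBM} in \cite{BS,BM} rests on the structure theory of $h$-covers (hence on Raynaud--Gruson flattening), on Mathew's descendable maps of $\mathbb E_\infty$-rings, and on a criterion for a $v$-sheaf to be an arc-sheaf. Ito extends it to derived quotients of perfect rings, either by the same method or by a deduction due to Bhatt. He then lifts the result through towers of derived quotients, using Lurie's theory of complete modules.

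Our proof needs none of these tools, and it assumes neither Theorem \ref{thm:BSBM} nor arc-descent for the structure sheaf. Its inputs are the tilting equivalence, basic properties of perfect and derived complete complexes, and the fact that truncated sheaves are hypercomplete. It has three steps.

\begin{enumerate}
\item Let $A\to B$ be \emph{any} map of perfect rings and $K^\bullet$ a descent datum of perfect complexes. The totalization $L$ of $K^\bullet$ commutes with base change to every perfect $A$-algebra. Hence $L\Lotimes_AB\cong K^0$, exactly as in faithfully flat descent. This is the main observation.
\item If $A\to B$ is an arc-cover, then $L$ is perfect. Zorn's lemma and two short exact sequences reduce this to the case of a valuation ring of rank $\le1$, where the cover is refined by a faithfully flat map.
\item For perfectoid rings, we reduce modulo $(p,[\varpi^\flat])$ once and apply Nakayama's lemma. This shows that descent data have enough global sections, and treats the three functors together.
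\end{enumerate}

\begin{rem}\label{rem:credit}
Several ingredients are borrowed. Lemma \ref{lem:tor} is due to Bhatt--Scholze \cite[Lemma 3.16 and Section 11]{BS}, and step (1) is a cosimplicial counterpart of their base change theorem for perfect schemes \cite[Section 3]{BS}. In step (2), the first exact sequence is an algebraic form of Tate's computation for Laurent covers. The appearance of valuation rings as the local rings for such covers is well known; see \cite{GK,Kelly}. The passage to rank $\le 1$ by shrinking intervals of prime ideals comes from \cite[Section 4]{BM}. In step (3), we enlarge a complete cover by the factor $A^\flat[1/\varpi^\flat]$ as in \cite[Proposition 8.10]{Prisms} and \cite[Corollary 3.2]{Ito}. We also view a perfect complex modulo $\varpi^\flat$ as a perfect complex over the uncompleted ring, as in Bhatt's argument \cite[Section 3.2]{Ito}. The final passage to hypercovers is the one used in \cite{BM,Ito}. For related $v$-descent theorems on affinoid perfectoid spaces, see \cite{LNRZ}.
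\end{rem}

Section \ref{sec:prelim} fixes notation and records some general facts on complexes. Section \ref{sec:perfect} treats perfect rings and contains steps (1) and (2). Section \ref{sec:main} contains step (3), the proof of Theorem \ref{thm:main}, and its consequence for finite projective modules.

\section{Preliminaries}\label{sec:prelim}

\subsection{Perfectoid rings and arc-covers}\label{ss:perfectoid}

A \emph{perfect ring} is an $\F_p$-algebra with bijective Frobenius; such a ring is reduced. An \emph{extension} of valuation rings is an injective local map, or equivalently a faithfully flat map. A ring map $A\to B$ is an \emph{arc-cover} if for every map $A\to V$ to a valuation ring of rank $\le1$ there is an extension $V\to V'$ of such rings for which $A\to V'$ factors through $B$. Arc-covers are stable under base change and surjective on spectra. Requiring $V$ and $V'$ to be $\varpi$-complete gives the notion of a \emph{$\varpi$-complete arc-cover} \cite[Section 2.2.1]{CS}.

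We use perfectoid rings in the sense of \cite[Definition 3.5]{BMS}. Let $R$ and $\varpi$ be as in Theorem \ref{thm:main}, and let $\C$ be the category of $\varpi$-complete perfectoid $R$-algebras. Choose a generator $\xi$ of the kernel of $\theta\colon W(R^\flat)\to R$, and an element $t=\varpi^\flat\in R^\flat$ such that $\theta([t])$ is a unit multiple of $\varpi$ \cite[Lemma 3.9]{BMS}. All that we need about perfectoid rings is the following; see \cite[Lemma 3.10 and Remark 3.11]{BMS} and \cite[Proposition 2.1.9 and Lemma 2.2.2]{CS}.

\begin{prop}[Tilting]\label{prop:tilt}
The functor $A\mapsto A^\flat$ is an equivalence from $\C$ to the category of $t$-complete perfect $R^\flat$-algebras. Under it, $\varpi$-complete arc-covers correspond to $t$-complete arc-covers. For $A\in\C$, the element $\xi$ is a nonzerodivisor in $W(A^\flat)$, and $A=W(A^\flat)/(\xi)$.
\end{prop}

The $t$-adic completion of a perfect $R^\flat$-algebra $E$ is perfect, because Frobenius identifies $E/(t^n)$ with $E/(t^{pn})$. So $\C$ has pushouts, and their tilts are $t$-completed tensor products. \v Cech conerves and hypercovers in $\C$ are formed with these pushouts.

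\begin{defn}
A functor $\mathcal F\colon\C\to\Cat$ satisfies \emph{$\varpi$-complete arc-descent} if it preserves finite products and $\mathcal F(A)\to\lim_\Delta\mathcal F(B^\bullet)$ is an equivalence for the \v Cech conerve $A\to B^\bullet$ of each $\varpi$-complete arc-cover. It satisfies \emph{$\varpi$-complete arc-hyperdescent} if the same holds for each $\varpi$-complete arc-hypercover $A\to B^\bullet$.
\end{defn}

\begin{rem}\label{rem:hyper}
The two conditions are equivalent if, for some $n$, all mapping spaces in all the $\mathcal F(A)$ are $n$-truncated. Indeed, if $\mathcal F$ satisfies descent, then $\Map(\mathcal X,\mathcal F(-))$ is a sheaf of $(n+1)$-truncated spaces for every $\mathcal X\in\Cat$ \cite[Proposition A.3.3.1]{SAG}. Truncated sheaves satisfy descent for hypercovers \cite[Lemma 6.5.2.9 and Theorem 6.5.3.12]{HTT}. (As usual, sheaves on $\C$ are formed in a larger universe.)
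\end{rem}

\subsection{Complexes and descent data}

We write $\D(A)$ for the derived $\infty$-category of a ring $A$, with cohomological indexing, and $X\cone x$ for the cone of multiplication by $x\in A$ on $X\in\D(A)$. A \emph{thick} subcategory is a full subcategory closed under shifts, cones and retracts. We use the following standard facts from \cite{SP}.

\begin{enumerate}
\item[(P1)] $\Perf(A)$ is the thick subcategory of $\D(A)$ generated by $A$. It consists of the $X$ for which $\RHom_A(X,-)$ commutes with direct sums (Tags 0ATI, 07LT).
\item[(P2)] Let $S=\colim S_i$ be a filtered colimit of rings. Every perfect complex over $S$ comes from one over some $S_i$. For $P\in\Perf(S_i)$ and $X\in\D(S_i)$, every map $P\Lotimes_{S_i}S\to X\Lotimes_{S_i}S$ is defined over some $S_j$. If $P\Lotimes_{S_i}S=0$, then $P\Lotimes_{S_i}S_j=0$ for some $j$ (Tag 0BC7).
\item[(P3)] Perfectness can be checked after a faithfully flat base change (Tag 068T).
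\item[(P4)] The Tor-amplitude of a perfect complex can be checked at the residue fields of maximal ideals (Tag 068V). It can therefore be checked after any base change $A\to B$ for which the image of $\Spec B$ contains the closed points of $\Spec A$.
\item[(P5)] Let $I$ be a finitely generated ideal. Derived $I$-complete complexes include the $I$-adically complete modules, and are stable under limits, cones, retracts and taking cohomology. A derived $I$-complete module $M$ with $M=IM$ is zero (Tags 091N, 0G1U).
\end{enumerate}

We write $\Tot X^\bullet=\lim_\Delta X^\bullet$ for the totalization of a cosimplicial object.

\begin{lem}\label{lem:tot}
Fix an integer $a$. On cosimplicial objects of $\D^{\ge a}(A)$, the functor $\Tot$ commutes with filtered colimits, and with $-\Lotimes_AQ$ for any module $Q$ of finite Tor-dimension.
\end{lem}

\begin{proof}
The partial totalization $\Tot_m$ is a finite limit, so it commutes with both operations. The fiber of $\Tot X^\bullet\to\Tot_mX^\bullet$ lies in $\D^{>a+m}$, and both operations lower such a bound by at most a constant. Now let $m\to\infty$.
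\end{proof}

Let $A\to B^\bullet$ be an augmented cosimplicial ring. A \emph{descent datum over $B^\bullet$} is an object $K$ of $\lim_\Delta\Perf(B^\bullet)$. In other words, it is a cosimplicial $B^\bullet$-module with terms $K^n\in\Perf(B^n)$ such that $K^m\Lotimes_{B^m}B^n\to K^n$ is an isomorphism for every $[m]\to[n]$. Cones, tensor products and duals of descent data are formed termwise, and the unit is $\one=B^\bullet$. Put $\Gamma(K)=\Tot K^\bullet\in\D(A)$, so that
\[
\Hom(K,K')=H^0\Gamma(K^\vee\otimes K').
\]
The totalization is right adjoint to base change $\D(A)\to\lim_\Delta\D(B^\bullet)$. By (P1), it follows that $\Perf(A)\to\lim_\Delta\Perf(B^\bullet)$ is an equivalence as soon as the following two conditions hold.

\begin{enumerate}
\item[(U)] The map $A\to\Gamma(\one)$ is an isomorphism.
\item[(E)] For every $K$, the complex $\Gamma(K)$ is perfect and $\Gamma(K)\Lotimes_AB^0\to K^0$ is an isomorphism.
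\end{enumerate}

The next lemma adapts the usual construction of a resolution by finite free modules.

\begin{lem}\label{lem:criterion}
Assume {\rm (U)}. Then {\rm (E)} is implied by the following condition.
\begin{enumerate}
\item[(G)] If $K^0\in\D^{\le0}$, then $\Gamma(K)\in\D^{\le0}$, and the image of $H^0\Gamma(K)$ generates the $B^0$-module $H^0(K^0)$.
\end{enumerate}
\end{lem}

\begin{proof}
The descent data for which (E) holds form a thick subcategory $\mathcal T$, which contains $\one$ by (U). Let $K$ be a descent datum; after a shift, $K^0\in\D^{\le0}$. We construct maps $K=K_0\to K_1\to\cdots$ with $K_j^0\in\D^{\le-j}$. Given $K_j$, the module $H^{-j}(K_j^0)$ is finitely generated, being the top cohomology of a perfect complex. So (G) provides a map $\one^{\oplus r}[j]\to K_j$ that is surjective onto $H^{-j}(K_j^0)$, and we let $K_{j+1}$ be its cone.

By construction, the fiber of $K\to K_j$ lies in $\mathcal T$. For large $j$ we have $(K^\vee\otimes K_j)^0\in\D^{\le-1}$, and then $\Hom(K,K_j)=0$ by (G). Thus $K$ is a retract of that fiber, and $K\in\mathcal T$.
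\end{proof}

\section{Descent for perfect rings}\label{sec:perfect}

Here we prove the \v Cech form of Theorem \ref{thm:BSBM}.

\begin{thm}\label{thm:perfect}
Let $A\to B$ be an arc-cover of perfect rings, and let $B^n=B^{\otimes_A(n+1)}$ be its \v Cech conerve. Then {\rm (U)} and {\rm (E)} hold for $A\to B^\bullet$.
\end{thm}

Throughout this section $A$ is a perfect ring. For $N\in\D(A)$ and an $A$-algebra $S$, we put $N_S=N\Lotimes_AS$. We call $N$ \emph{uniformly bounded below} if there is an integer $a$ such that $N_S\in\D^{\ge a}$ for all perfect $A$-algebras $S$. This property holds for perfect complexes, and is preserved by cones and by base change to perfect algebras.

\subsection{Base change for totalizations}

\begin{lem}[Bhatt--Scholze]\label{lem:tor}
Every perfect $A$-algebra $S$ is a filtered colimit of perfect $A$-algebras of finite Tor-dimension. Moreover, $B\Lotimes_AS=B\otimes_AS$ for every perfect $A$-algebra $B$.
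\end{lem}

\begin{proof}
Let $f$ be an element of a perfect ring $E$. Since $E$ is reduced, all positive powers of $f^{1/p^{n+1}}$ have the same annihilator. Hence the ideal $(f^{1/p^\infty})=\bigcup_nf^{1/p^n}E$ is the colimit of
\[
E\xrightarrow{\ f^{1-1/p}\ }E\xrightarrow{\ f^{1/p-1/p^2}\ }E\longrightarrow\cdots.
\]
So this ideal is flat, and its formation commutes with base change to any perfect $E$-algebra $E'$. Thus $E/(f^{1/p^\infty})$ has Tor-dimension $\le1$, and its derived base change to $E'$ is $E'/(f^{1/p^\infty})$. By induction on $r$, an algebra of the form
\[
A[X_1^{1/p^\infty},\dots,X_m^{1/p^\infty}]/(f_1^{1/p^\infty},\dots,f_r^{1/p^\infty})
\]
has Tor-dimension $\le r$ over $A$, and its derived base change to $B$ lies in degree $0$. Finally, $S$ is a filtered colimit of such algebras: write it as a filtered colimit of finitely presented algebras and take perfections.
\end{proof}

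\begin{prop}\label{prop:basechange}
Let $A\to B$ be any map of perfect rings, and let $K$ be a descent datum over its \v Cech conerve $B^\bullet$. Then $\Gamma(K)$ is uniformly bounded below, and $\Gamma(K)_B\to K^0$ is an isomorphism.
\end{prop}

\begin{proof}
Let $K^0$ have Tor-amplitude in $[a,b]$; then so does every $K^n$. For a perfect $A$-algebra $S$, Lemma \ref{lem:tor} gives
\[
K^n\Lotimes_AS=K^n\Lotimes_{B^n}(B^n\otimes_AS)\in\D^{\ge a}.
\]
Therefore, by Lemma \ref{lem:tot}, the natural map
\begin{equation}\label{eq:bc}
\Gamma(K)\Lotimes_AS\longrightarrow\Tot(K^\bullet\Lotimes_AS)
\end{equation}
is an isomorphism if $S$ has finite Tor-dimension, and both sides commute with filtered colimits of perfect algebras $S$. By Lemma \ref{lem:tor}, the map \eqref{eq:bc} is then an isomorphism for every perfect $S$. In particular $\Gamma(K)_S\in\D^{\ge a}$.

Now take $S=B$. We have $K^n\Lotimes_AB=K^n\Lotimes_{B^n}B^{n+1}=K^{n+1}$. The augmented cosimplicial object $K^0\to K^{\bullet+1}$ is split, so $K^0\to\Tot K^{\bullet+1}$ is an isomorphism. Its inverse is induced by the codegeneracy $K^1\to K^0$, which is the action map $K^0\Lotimes_AB\to K^0$. Composing this inverse with \eqref{eq:bc} gives the map in the statement.
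\end{proof}

\subsection{Reduction to valuation rings}

By a \emph{patching square} we mean a commutative square of perfect $A$-algebras $S\to S_1,S_2\to S_{12}$ for which the sequence
\begin{equation}\label{eq:patch}
0\longrightarrow S\longrightarrow S_1\oplus S_2\longrightarrow S_{12}\longrightarrow0
\end{equation}
is exact, the map to $S_{12}$ being the difference.

\begin{lem}\label{lem:zorn}
Suppose that certain perfect $A$-algebras are called \emph{good}, subject to the following conditions.
\begin{enumerate}
\item[(a)] The zero ring is good, and so are the valuation rings of rank $\le1$.
\item[(b)] If a filtered colimit of perfect $A$-algebras is good, then so is one of its terms.
\item[(c)] If $S_1$ and $S_2$ are good in a patching square, then so is $S$.
\end{enumerate}
Then $A$ is good.
\end{lem}

\begin{proof}
Call the other perfect $A$-algebras \emph{bad}, and suppose that $A$ is bad. By (b), a filtered colimit of bad algebras is bad.

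Let $S$ be bad and $f,g\in S$. We claim that $S$ maps to a bad algebra in which one of $f,g$ divides the other. Put $h=f-gT$ and consider
\[
0\longrightarrow S\longrightarrow S[T]/(h)\oplus S[T^{-1}]/(T^{-1}h)\longrightarrow S[T^{\pm1}]/(h)\longrightarrow0.
\]
This sequence is clearly exact on the right. It is exact on the left because $S$ is reduced and each map from $S$ to a field extends to one of the two middle rings. For the middle, let $u\in S[T]$ and $v\in S[T^{-1}]$ satisfy $u-v=hw$. Write $w=w_++w_-$ with $w_+\in S[T]$ and $w_-\in T^{-1}S[T^{-1}]$. Then $u-hw_+=v+hw_-$ lies in $S$ and maps to the class of $(u,v)$. Taking the colimit along Frobenius, we get a patching square with $g\mid f$ in $S_1$ and $f\mid g$ in $S_2$. By (c), one of $S_1,S_2$ is bad, which proves the claim.

Well-order $S\times S$ and apply the claim to each pair in turn, taking colimits at limit stages. This gives a map $S\to S'$ to a bad algebra in which, of any two elements of $S$, one divides the other. The colimit $V$ of $A\to A'\to A''\to\cdots$ is bad, hence nonzero, and of any two of its elements one divides the other. It is a domain, since $fg=0$ and $f\mid g$ imply $g^2=0$. So $V$ is a bad valuation ring.

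Consider the intervals $[\p,\q]$ in the totally ordered set $\Spec V$ for which $(V/\p)_\q$ is bad. They are closed under intersections of chains, as the ring attached to the intersection is the filtered colimit. By Zorn's lemma there is a minimal one, and we replace $V$ by the corresponding ring $(V/\p)_\q$. By (a), $V$ has a prime ideal $\rr$ that is neither zero nor maximal. By minimality, $V_\rr$ and $V/\rr$ are good. Since $\rr V_\rr=\rr$, the sequence
\[
0\longrightarrow V\longrightarrow V_\rr\oplus V/\rr\longrightarrow V_\rr/\rr V_\rr\longrightarrow0
\]
is exact. So $V$ is good by (c), a contradiction.
\end{proof}

\begin{prop}\label{prop:detect}
Let $A\to B$ be an arc-cover of perfect rings, and let $N\in\D(A)$ be uniformly bounded below.
\begin{enumerate}
\item If $N_B=0$, then $N=0$.
\item If $N_B$ is perfect, then $N$ is perfect.
\end{enumerate}
\end{prop}

\begin{proof}
If $V$ is a valuation ring of rank $\le1$ over $A$, then some faithfully flat $V$-algebra is compatibly a $B$-algebra. So $N_V$ is zero in case (1), and perfect in case (2) by (P3). This gives condition (a) in both of the following applications of Lemma \ref{lem:zorn}.

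(1) Suppose $N\ne0$. Let $i$ be the least integer such that $H^i(N_S)\ne0$ for some perfect $A$-algebra $S$. After base change to this algebra, we may assume that there is a nonzero class $c\in H^i(N)$. Call $S$ good if $c$ maps to zero in $H^i(N_S)$. Condition (b) is clear. For a patching square, $H^{i-1}(N_{S_{12}})=0$ by the choice of $i$. So \eqref{eq:patch} shows that $H^i(N_S)\to H^i(N_{S_1})\oplus H^i(N_{S_2})$ is injective, which gives (c). Hence $c=0$, a contradiction.

(2) Call $S$ good if $N_S$ is perfect. For (c), note that $N_{S_{12}}$ is perfect if $N_{S_1}$ is. By \eqref{eq:patch}, for $X\in\D(S)$ the complex $\RHom_S(N_S,X)$ is the fiber of
\[
\bigoplus_{j=1,2}\RHom_{S_j}(N_{S_j},X\Lotimes_SS_j)\longrightarrow\RHom_{S_{12}}(N_{S_{12}},X\Lotimes_SS_{12}).
\]
It therefore commutes with direct sums in $X$, and $N_S$ is perfect by (P1).

For (b), let $S=\colim S_i$ be good. By (P2) there are an index $i$, a complex $P\in\Perf(S_i)$, and a map $P\to N_{S_i}$ whose cone $C$ vanishes over $S$. The base change of $C$ to $S_i\otimes_AB$ is perfect and vanishes over $S\otimes_AB$. By (P2) it vanishes over $S_j\otimes_AB$ for some $j$. Since $C$ is uniformly bounded below, part (1) for the arc-cover $S_j\to S_j\otimes_AB$ shows that $C$ vanishes over $S_j$. Thus $S_j$ is good.
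\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:perfect}]
Propositions \ref{prop:basechange} and \ref{prop:detect} (2) give (E). By Proposition \ref{prop:basechange}, the cone of $A\to\Gamma(\one)$ is uniformly bounded below and vanishes over $B$. So Proposition \ref{prop:detect} (1) gives (U).
\end{proof}

\section{Proofs of the main results}\label{sec:main}

We return to the notation of Section \ref{ss:perfectoid}. For $A\in\C$, put $G(A)=W(A^\flat)/(d)$, where $d$ is one of $p$, $0$, $\xi$. These choices give the three rings $A^\flat$, $W(A^\flat)$, $A$ of Theorem \ref{thm:main}. Since $d$ is either zero or a nonzerodivisor in every $W(A^\flat)$, we have
\begin{equation}\label{eq:G}
G(A)=W(A^\flat)\Lotimes_{W(R^\flat)}G(R),\qquad G(R)\in\Perf(W(R^\flat)).
\end{equation}

Let $I=(p,[t])\subset W(R^\flat)$. The ring $W(A^\flat)$ is $p$-complete and $p$-torsion free, and its reduction $A^\flat$ is $t$-complete. So $I$ maps into its Jacobson radical. It is also derived $I$-complete, being a limit of successive extensions of copies of $A^\flat$. By \eqref{eq:G}, every perfect complex over $G(A)$ is then derived $I$-complete.

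For $X\in\D(W(R^\flat))$, put $\overline X=(X\cone p)\cone[t]$. The injection $H^i(Y)/xH^i(Y)\to H^i(Y\cone x)$ and (P5), each applied twice, give the derived form of Nakayama's lemma:

\begin{enumerate}
\item[(N)] If $X$ is derived $I$-complete and $\overline X\in\D^{\le0}$, then $X\in\D^{\le0}$ and $H^0(\overline X)=H^0(X)/IH^0(X)$. In particular, applying this to shifts, $\overline X=0$ implies $X=0$.
\end{enumerate}

\subsection{Descent along a cover}

\begin{prop}\label{prop:cech}
Let $A\to B$ be a $\varpi$-complete arc-cover in $\C$, with \v Cech conerve $B^\bullet$. Then
\[
\Perf(G(A))\longrightarrow\lim_\Delta\Perf(G(B^\bullet))
\]
is an equivalence. Moreover, the Tor-amplitude of a perfect complex over $G(A)$ can be checked over $G(B)$.
\end{prop}

\begin{proof}
Put $E=B^\flat\times A^\flat[1/t]$. Then $A^\flat\to E$ is an arc-cover. Indeed, let $V$ be a valuation ring of rank $\le1$ over $A^\flat$. Either $t$ is a unit in $V$, or the $t$-adic completion of $V$ is an extension of rank $\le 1$, to which the covering property of $A^\flat\to B^\flat$ applies.

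A maximal ideal of $G(A)$ contains $I$, so it comes from a prime of $A^\flat$ containing $t$. This prime lifts to $E$, and necessarily to the factor $B^\flat$. Hence the maximal ideal lifts to $G(B)$, and the last assertion follows from (P4).

Let $E^\bullet$ be the uncompleted \v Cech conerve of $A^\flat\to E$. Its $t$-adic completion is $(B^\bullet)^\flat$. As $E^n$ is reduced, its $t$-power torsion is killed by $t$. So its classical and derived $t$-completions agree, and
\begin{equation}\label{eq:modt}
E^\bullet\cone t\cong(B^\bullet)^\flat\cone t.
\end{equation}
Consequently, for $M\in\Perf((B^m)^\flat)$ and $[m]\to[n]$, the complex $M\cone t$ is perfect over $E^m$, and
\[
(M\cone t)\Lotimes_{E^m}E^n\longrightarrow\bigl(M\Lotimes_{(B^m)^\flat}(B^n)^\flat\bigr)\cone t
\]
is an isomorphism. Indeed, both assertions hold for $M=(B^m)^\flat$ by \eqref{eq:modt}, and hence for all $M$ by (P1).

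Now let $K$ be a descent datum over $G(B^\bullet)$. By \eqref{eq:G}, it is also a descent datum over $W((B^\bullet)^\flat)$, and so $K\cone p$ is one over $(B^\bullet)^\flat$. By the previous paragraph, \emph{$\overline K$ is a descent datum over $E^\bullet$}. Moreover, $\Gamma(K)$ is derived $I$-complete and $\overline{\Gamma(K)}=\Gamma(\overline K)$. By Lemma \ref{lem:criterion}, it remains to verify (U) and (G) for $G(A)\to G(B^\bullet)$.

For (U), consider the map $W(A^\flat)\to\Tot W((B^\bullet)^\flat)$ of derived $I$-complete complexes. By \eqref{eq:modt}, its reduction is $A^\flat\cone t\to\Tot(E^\bullet\cone t)$, which is an isomorphism by Theorem \ref{thm:perfect}. So the map itself is an isomorphism by (N). Tensoring it with the perfect complex $G(R)$ gives (U).

For (G), suppose that $K^0\in\D^{\le0}$. By Theorem \ref{thm:perfect}, the complex $\Gamma(\overline K)$ is perfect over $A^\flat$, and
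\[
\Gamma(\overline K)\Lotimes_{A^\flat}E\cong\overline K{}^0\in\D^{\le0}.
\]
Hence $\Gamma(\overline K)\in\D^{\le0}$ by (P4), and $H^0\Gamma(\overline K)$ generates $H^0(\overline K{}^0)=H^0(K^0)/IH^0(K^0)$ over $E$. The action of $E$ on this module is through $B^\flat=W(B^\flat)/(p)$. By (N), we have $\Gamma(K)\in\D^{\le0}$, and $H^0\Gamma(K)\to H^0\Gamma(\overline K)$ is surjective. Thus $H^0\Gamma(K)$ generates the finitely generated $G(B)$-module $H^0(K^0)$ modulo $I$. By Nakayama's lemma, it generates $H^0(K^0)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

For $a\le b$, let $\Perf^{[a,b]}\subset\Perf$ be the full subcategory of complexes with Tor-amplitude in $[a,b]$. The functors $\Perf(G(-))$ and $\Perf^{[a,b]}(G(-))$ preserve finite products, and they satisfy $\varpi$-complete arc-descent by Proposition \ref{prop:cech}. The mapping spaces in $\Perf^{[a,b]}$ are $(b-a)$-truncated, because $H^i(K^\vee\Lotimes K')=0$ for $i<a-b$ when $K,K'\in\Perf^{[a,b]}$. So Remark \ref{rem:hyper} gives
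\begin{equation}\label{eq:ab}
\Perf^{[a,b]}(G(A))\xrightarrow{\ \sim\ }\lim_\Delta\Perf^{[a,b]}(G(B^\bullet))
\end{equation}
for every $\varpi$-complete arc-hypercover $A\to B^\bullet$. The union of the left-hand sides over all $[a,b]$ is $\Perf(G(A))$. The union of the right-hand sides is $\lim_\Delta\Perf(G(B^\bullet))$, since each term $K^n$ of a descent datum is a base change of $K^0$. This proves Theorem \ref{thm:main}, and with it Theorem \ref{thm:BSBM}. \qed

\subsection{Finite projective modules}

Let $\Vect(A)$ denote the category of finite projective $A$-modules. Taking $a=b=0$ in \eqref{eq:ab}, we recover \cite[Corollary 4.2]{Ito}. This is the statement that enters the classification of $p$-divisible groups in \cite[Section 5]{Ito}.

\begin{cor}
For every $\varpi$-complete arc-hypercover $A\to B^\bullet$ in $\C$, base change gives an equivalence $\Vect(G(A))\cong\lim_\Delta\Vect(G(B^\bullet))$. \qed
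\end{cor}

\begin{rem}
The element $d$ entered the proof only through \eqref{eq:G}. So we may also take $d=p^n$, which gives the same results for the truncated Witt vectors $W_n(A^\flat)$; compare \cite[Remark 4.3]{Ito}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BM}
Bhatt, B., Mathew, A., \textit{The arc-topology}, Duke Math.\ J.\ \textbf{170} (2021), 1899--1988.

\bibitem{BMS}
Bhatt, B., Morrow, M., Scholze, P., \textit{Integral $p$-adic Hodge theory}, Publ.\ Math.\ Inst.\ Hautes \'Etudes Sci.\ \textbf{128} (2018), 219--397.

\bibitem{BS}
Bhatt, B., Scholze, P., \textit{Projectivity of the Witt vector affine Grassmannian}, Invent.\ Math.\ \textbf{209} (2017), 329--423.

\bibitem{Prisms}
Bhatt, B., Scholze, P., \textit{Prisms and prismatic cohomology}, Ann.\ of Math.\ (2) \textbf{196} (2022), 1135--1275.

\bibitem{CS}
\v Cesnavi\v cius, K., Scholze, P., \textit{Purity for flat cohomology}, Ann.\ of Math.\ (2) \textbf{199} (2024), 51--180.

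\bibitem{GK}
Gabber, O., Kelly, S., \textit{Points in algebraic geometry}, J.\ Pure Appl.\ Algebra \textbf{219} (2015), 4667--4680.

\bibitem{Ito}
Ito, K., \textit{$p$-complete arc-descent for perfect complexes over integral perfectoid rings}, \texttt{arXiv:2112.02443}.

\bibitem{Kelly}
Kelly, S., \textit{Non-reduced valuation rings and descent for smooth blowup squares}, \texttt{arXiv:2401.02706}.

\bibitem{LNRZ}
Li, S., Nizio\l, W., Reinecke, E., Zavyalov, B., \textit{Poincar\'e duality for pro-\'etale $\mathbf Q_p$-local systems}, \texttt{arXiv:2609.12110}.

\bibitem{HTT}
Lurie, J., \textit{Higher topos theory}, Annals of Mathematics Studies \textbf{170}, Princeton University Press, 2009.

\bibitem{SAG}
Lurie, J., \textit{Spectral algebraic geometry}, \url{https://www.math.ias.edu/~lurie/papers/SAG-rootfile.pdf}.

\bibitem{SP}
The Stacks Project Authors, \textit{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

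\end{thebibliography}

\end{document}
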